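\documentclass[12pt,journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rlin}{R^{\star}_{\mathrm{lin}}}
\allowdisplaybreaks

\begin{document}
\title{Fundamental Limits of Coded Caching with Private Demands and Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In coded caching with private demands and caches, the broadcast must hide from each user the requests and the cache metadata of the others. Gholami, Wan, Sun, Ji and Caire introduced this problem and built schemes for it from two-server private information retrieval (PIR) with uniform demand and independent queries. They left open the converse for the memory-load tradeoff. We show that, with $N$ files, cache size $M$ and any number $K\ge2$ of users, the optimal load lies between $\bar R/4$ and $\bar R$, where $\bar R=\min\{N/(M+1),(N-M)/M\}$. Thus two users already cost as much, up to a constant, as arbitrarily many. For linear schemes over fields whose characteristic is large relative to the subpacketization and to $N$, we also find the constant: the optimal load is at least $(1-3/\sqrt N)\bar R$ for all $K$ and $M$. The proof reduces every caching scheme to PIR and establishes the inequality $a+b+(1+2/\sqrt N)ab\ge N$ for the two download costs. This determines the optimal linear download cost as $2\sqrt N$ within an additive $4$, whereas the earlier bounds differed by a factor of $2$. A new PIR scheme with no file splitting attains equality whenever $N$ is a power of $4$. We finally give a converse for caches that are allowed to leak. The exact constant for nonlinear schemes, and in small characteristic, remains open.
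\end{abstract}

\section{Introduction}
Coded caching \cite{MAN} uses the memories of many users jointly, although the users do not communicate. A server holds $N$ files and reaches $K$ users over a shared link. Each user fills a cache of size $M$ files before the requests are known. Every user then asks for one file, and one broadcast serves them all. The size of the broadcast, measured in files, is the load.

The scheme of Maddah-Ali and Niesen (MAN) has load $(K-t)/(t+1)$ at $M=Nt/K$, for $t\in[0:K]$. It is optimal under uncoded placement when $N\ge K$ \cite{WTP}. Once redundant transmissions are removed, it is within a factor of about $2$ of the optimum for all parameters \cite{YMA2}.

\subsection{Private coded caching schemes}
To decode a MAN broadcast, a user needs to know the other requests. Wan and Caire \cite{WC} formulated demand privacy to prevent this. It can be achieved by hiding the real users among virtual ones \cite{WC,Kamath,GRK}, or by caching privacy keys \cite{YT}. Lu, Liu, Kang and Li \cite{Lu} found a second virtual users scheme, in which the cache and the broadcast exchange roles. Recent work treats large caches \cite{Xu} and joint privacy of files and demands \cite{Fang}.

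Gholami et al.\ \cite{G} observed that most demand private schemes disclose information about the caches, and added a cache privacy constraint. They showed that the virtual users scheme of \cite{Kamath} satisfies it. That scheme is order optimal unless $N>K$ and $M<N/K$, by comparison with the converse for caching without privacy. In the excluded range its load can be far above $K$, and that converse never exceeds $K$. Finding a converse that uses cache privacy is the first open problem listed in \cite{G}. We know of no later result on it.

\subsection{Brief review of PIR with independent queries}
In PIR \cite{Chor,SJ}, a user retrieves a file from replicated servers, none of which learns its index. The main construction of \cite{G} turns a two-server PIR scheme with \emph{uniform demand and independent queries} (UDIQ) into a caching scheme with both kinds of privacy. The same paper gives a UDIQ scheme with total download about $2\sqrt N$. It also states a lower bound of about $\sqrt N$, under the further assumption that the queries are uniformly distributed. When the demand is the sum of the queries in a group, UDIQ retrieval is a long-message version of the generalized addressing problem, for which a lower bound of order $\sqrt N$ is classical \cite{BGKL}.

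\subsection{Contributions}
Define
\begin{equation}\label{eq:Rbar}
\bar R(M)=\min\Big\{\frac{N}{M+1},\ \frac{N-M}{M}\Big\},\qquad \bar R(0)=N .
\end{equation}
The load $\bar R(M)$ is achieved by known demand private schemes, whose cache privacy we verify. The new results are the following.
\begin{itemize}
\item Every scheme with private demands and caches has load at least $\bar R(M)/4$, for all $N,K\ge2$ and all $M$. This settles the order of the tradeoff with no excluded range.
\item Linear schemes in large characteristic have load at least $(1-3/\sqrt N)\bar R(M)$. So does every scheme, over any alphabet, in which one phase is uncoded.
\item We bound the whole download cost region of UDIQ schemes, with no assumption on the query distributions. For linear schemes in large characteristic, the optimal total download is between $2\sqrt N-4$ and $2\sqrt N$.
\item We extend the UDIQ schemes of \cite{G} for $N\le4$ to two infinite families with subpacketization $1$. One family meets our linear converse exactly.
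\item If $L$ bits about the caches may leak, then $(M+1)(R+1)\ge N/4^{L+3}$.
\end{itemize}
We do not reduce the subpacketization needed to reach $\bar R(M)$ itself.

\subsection{Paper organization}
Section~\ref{sec:model} defines the model. Section~\ref{sec:main} contains the results for perfect privacy, and Section~\ref{sec:leak} allows leakage. Section~\ref{sec:concl} lists what remains open. The longer proofs are in the appendices.

\subsection{Notation convention}
We write $[i:j]=\{i,\dots,j\}$ and $[j]=[1:j]$. Entropies and $\log$ are in bits. For a complex matrix, $A^*$ is the conjugate transpose and $\|A\|^2=\tr(A^*A)$. The relation $A\preceq B$ means that $B-A$ is positive semidefinite. All random variables take finitely many values, and $N\ge2$ throughout.

\section{System Model}\label{sec:model}
\subsection{Problem formulation}
We use the model of \cite{G}. The library $W=(W_1,\dots,W_N)$ consists of independent uniform files of entropy $F$.

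{\it Placement phase.} User $k$ stores $Z_k=(\M_k,C_k)$. Here $\M_k$ is random metadata, and the content $C_k$ is a function of $(\M_k,W)$. The metadata of different users may be correlated.

{\it Delivery phase.} The demand vector $\mathbf d$ is uniform on $[N]^K$. The variables $W$, $\M_{[K]}=(\M_1,\dots,\M_K)$ and $\mathbf d$ are mutually independent. As in \cite{WC,G}, the broadcast carries its own metadata, that is, a description of its composition. Formally, $X=(Q,Y)$. The header $Q$ is a possibly randomized function of $(\mathbf d,\M_{[K]})$, and the payload $Y$ is a function of $(Q,W)$.\footnote{The model of \cite{GRK,Lu,Xu} also allows the composition of the broadcast to be hidden. Our converses are not claimed for such schemes.}

{\it Decoding and privacy.} For every $k\in[K]$,
\begin{align}
H(W_{d_k}\mid d_k,Z_k,X)&=0,\label{eq:dec}\\
I(\mathbf d;X\mid d_k,Z_k)&=0,\label{eq:dp}\\
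I(\M_{[K]};X\mid d_k,Z_k)&=0.\label{eq:cp}
\end{align}

{\it Objective.} A scheme has memory $M$ and load $R$ if $H(C_k\mid\M_k)\le MF$ for all $k$ and $H(Y\mid Q)\le RF$. Not charging for metadata only strengthens the converses, and in our schemes its size is negligible for long files. A pair $(M,R)$ is \emph{achievable} if, for each $\epsilon>0$, some scheme has memory $M+\epsilon$ and load $R+\epsilon$. The least achievable load is $R^\star(M)$.

A scheme is \emph{linear} over a field $\mathbb F$, with subpacketization $f$, if the files lie in $\mathbb F^f$ and $C_k$ and $Y$ are linear in $W$ for each value of the metadata. A phase is \emph{uncoded} if the files are strings of independent uniform symbols and that phase uses only a subset of these symbols, selected by the metadata.

\begin{definition}[Linear schemes in large characteristic]\label{def:lin}
A pair $(M,R)$ is \emph{linearly achievable} if for each $\epsilon>0$ there is an $f$ with the following property. For infinitely many primes $p$, some linear scheme with subpacketization $f$, over a finite field of characteristic $p$, has memory $M+\epsilon$ and load $R+\epsilon$. The least linearly achievable load is $\Rlin(M)$.
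\end{definition}

Both phases may code across files in any way. The definition covers any linear construction that works over all large prime fields, including the perfectly private schemes of \cite[Corollary~6]{G}.

\subsection{Review of two-server PIR}
A two-server PIR scheme consists of a uniform demand $d\in[N]$ and two queries $x$ and $y$, with $(x,y,d)$ independent of $W$. The answers $A_x(W)$ and $B_y(W)$, together with $(x,y,d)$, determine $W_d$. Privacy means that $d$ is independent of $x$ and also independent of $y$. The download costs are
\[
a=H(A_x(W)\mid x)/F,\qquad b=H(B_y(W)\mid y)/F .
\]

\begin{definition}[UDIQ condition \cite{G}]
The scheme is UDIQ if $x$ and $y$ are independent. The three variables $x,y,d$ are then pairwise independent.\footnote{This is the form of the condition used in the constructions and proofs of \cite{G}. Requiring independence given each value of $d$ is stronger, so our converses cover that reading too.}
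\end{definition}

In a linear PIR scheme, $A_x$ and $B_y$ are matrices acting on $W\in\mathbb F^{Nf}$. Let $E_n$ be the $f\times Nf$ matrix that selects file $n$. Decodability means that each triple $e=(x,y,d)$ of positive probability has matrices $P_e,P'_e$ with
\begin{equation}\label{eq:lindec}
E_d=P_eA_x+P'_eB_y .
\end{equation}
The costs are the expected numbers of rows of $A_x$ and $B_y$, divided by $f$. This definition makes sense over $\mathbb C$. Over a finite field it agrees with the entropic one once dependent rows are deleted.

\subsection{Review of the existing schemes}
We recall three results for comparison.
\begin{itemize}
\item By \cite[Theorem~5]{G}, a UDIQ scheme with costs $(a,b)$ and subpacketization $f$ gives, for each $t\in[0:K-1]$, a scheme satisfying \eqref{eq:dec}--\eqref{eq:cp} with subpacketization $\binom Kt f$ and
\begin{equation}\label{eq:G}
(M,R)=\Big(\frac{Nt}K+\Big(1-\frac tK\Big)a,\ \ b\,\frac{K-t}{t+1}\Big).
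\end{equation}
\item By \cite[Theorem~7]{G}, for each $t\in[N]$ there is a UDIQ scheme with subpacketization $\binom Nt$ and
\begin{equation}\label{eq:MANpir}
(a,b)=\Big(t,\frac{N-t}{t+1}\Big),\qquad\text{so that}\quad a+b+ab=N .
\end{equation}
It is linear over every field, and its first answer is uncoded.
\item If \eqref{eq:cp} is dropped, load at most $K$ is achievable at $M=1$ \cite{YT}.
\end{itemize}

\section{Main Results}\label{sec:main}
We begin with the upper bound. The two schemes below are versions of the virtual users schemes of \cite{Kamath} and \cite[Theorem~1]{Lu}, without their savings from redundant symbols. We derive both from one identity in order to check cache privacy.

\begin{theorem}\label{thm:ach}
For all $K\ge1$ and $M\in[0,N]$, we have $R^\star(M)\le\Rlin(M)\le\bar R(M)$.
\end{theorem}

\begin{proof}
Index the files by $\mathbb Z_N$. Let $\M_k=s_k$, where the $s_k$ are independent and uniform on $\mathbb Z_N$. The header lists $q_k=d_k-s_k$ for all $k$. The demands of the users other than $k$ are jointly independent of $(W,s_k,d_k,Q)$, and the same is true of their keys. This tuple determines $(X,d_k,Z_k)$. Hence \eqref{eq:dp} and \eqref{eq:cp} hold for any choice of contents and payload.

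Put $\nu=NK$. Over any field, let $V$ have basis $v_{k,i}$, for $k\in[K]$ and $i\in\mathbb Z_N$, and dual basis $v^*_{k,i}$. Fix $t\in[0:\nu]$ and regard each file as an element of $\bigwedge^tV$. Contraction $\iota_\xi$ with a nonzero functional $\xi$ has rank $\frac t\nu\binom\nu t$ on this space, and
\begin{equation}\label{eq:cartan}
\iota_\xi(v\wedge w)+v\wedge\iota_\xi w=\xi(v)\,w .
\end{equation}

In the first scheme, user $k$ caches $\iota_\xi W_n$ for all $n$, where $\xi=v^*_{k,s_k}$. The server sends $Y=\sum_{j,i}v_{j,i}\wedge W_{i+q_j}$. By \eqref{eq:cartan},
\[
\iota_\xi Y+\sum_{j,i}v_{j,i}\wedge\iota_\xi W_{i+q_j}=W_{d_k}.
\]
This achieves $(M,R)=\big(\frac tK,\frac{\nu-t}{t+1}\big)$.

In the second scheme, user $k$ caches $C_k=\sum_iv_{k,i}\wedge W_{s_k+i}$. The server sends $\iota_\xi W_n$ for all $n$, where now $\xi=\sum_jv^*_{j,q_j}$. Then
\[
\iota_\xi C_k+\sum_iv_{k,i}\wedge\iota_\xi W_{s_k+i}=W_{d_k}.
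\]
This achieves $(M,R)=\big(\frac{\nu-t}{t+1},\frac tK\big)$.

Now share memory among the values of $t$, using the same keys and header for all parts. Take $t$ binomial with parameters $\nu$ and $\gamma\in(0,1]$, approximating the weights by rationals. Then $\E[t/K]=N\gamma$ and
\[
\E\,\frac{\nu-t}{t+1}=\sum_t\binom\nu{t+1}\gamma^t(1-\gamma)^{\nu-t}\le\frac{1-\gamma}\gamma .
\]
Choose $\gamma=M/N$ in the first scheme and $\gamma=1/(M+1)$ in the second.
\end{proof}

\subsection{New converse bounds on coded caching with private demands and caches}
The following theorem is our main result. It is proved in Appendix~\ref{app:main}.

\begin{theorem}[Memory-load tradeoff]\label{thm:main}
Let $N,K\ge2$ and $M\in[0,N]$.
\begin{enumerate}
\item For arbitrary schemes, $\frac14\bar R(M)\le R^\star(M)\le\bar R(M)$.
\item For linear schemes in large characteristic,
\[
\Big(1-\frac3{\sqrt N}\Big)\bar R(M)\ \le\ \frac{N-M}{1+(1+2/\sqrt N)M}\ \le\ \Rlin(M)\ \le\ \bar R(M).
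\]
\item If the placement or the delivery of a scheme is uncoded, and the other phase is arbitrary, then
\[
R\ge\frac{N-M}{M+1}\ge\Big(1-\frac1{\sqrt N}\Big)\bar R(M).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[The price of cache privacy]
The bounds do not depend on $K$. At $K=2$ and $M=1$, demand privacy allows load $2$. Adding cache privacy raises the load to at least $N/8$, and to $(1-o(1))N/2$ for the linear schemes of Definition~\ref{def:lin}.
\end{remark}

\begin{remark}[Comparison with the construction in \cite{G}]
At a point \eqref{eq:G} with $t\ge1$ we have $\bar R(M)\le(K-t)/t$, so the load there is at least $\frac b2\bar R(M)$. The general scheme of \cite[Corollary~6]{G} has $b=\Theta(\sqrt N)$. At these points its smaller subpacketization thus costs a factor $\Omega(\sqrt N)$ in load.
\end{remark}

The proof reverses the direction of \eqref{eq:G}. Seen by user $2$, the cache of user $1$ and the broadcast behave as two PIR servers.

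\begin{lemma}[From private caching to PIR]\label{lem:red}
Consider a scheme satisfying \eqref{eq:dec} and \eqref{eq:dp}, with $K\ge2$, memory $M$ and load $R$. Let $\Gamma=(\M_2,d_2)$. Given any value of $\Gamma$, the triple $(x,y,d)=(\M_1,Q,d_1)$ with answers $C_1$ and $Y$ is a PIR scheme. Its costs satisfy $\E a_\Gamma\le M$ and $\E b_\Gamma\le R$, and
\begin{equation}\label{eq:red}
I(\M_1;Q\mid\Gamma)\le I(\M_{[K]};X\mid d_2,Z_2).
\end{equation}
In particular, all these PIR schemes are UDIQ if \eqref{eq:cp} holds.
\end{lemma}

\begin{proof}
The pair $(d_2,Z_2)$ carries the same information as $(\Gamma,C_2)$. Given $\Gamma$, the content $C_2$ is a function of $W$, so it is independent of $(\M_1,d_1,Q)$. Therefore
\[
I(d_1;Q\mid\Gamma)=I(d_1;Q\mid d_2,Z_2)=0,\qquad I(\M_1;Q\mid\Gamma)=I(\M_1;Q\mid d_2,Z_2).
\]
The second identity gives \eqref{eq:red}. Also $d_1$ is uniform and independent of $(\M_1,\Gamma)$, so both queries are private. The library is independent of $(\M_1,Q,d_1,\Gamma)$, and \eqref{eq:dec} gives decodability. Finally, $H(C_1\mid\M_1,\Gamma)\le MF$ and $H(Y\mid Q,\Gamma)\le RF$.
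\end{proof}

\subsection{New converse bounds on two-server PIR schemes}
Let
\[
\varphi(a)=\frac{N-a}{1+(1+2/\sqrt N)a},
\]
which is convex and decreasing for $a\ge0$. The next theorem is proved in Appendix~\ref{app:pir}.

\begin{theorem}[Download cost region]\label{thm:pir}
Let a UDIQ scheme for $N$ files have costs $(a,b)$.
\begin{enumerate}
\item For every integer $m\ge1$,
\begin{equation}\label{eq:sample}
a+\frac{m^2}N\,b\ \ge\ m-\frac1N\binom m2 ,
\end{equation}
and likewise with $a$ and $b$ exchanged. Any $a,b\ge0$ satisfying \eqref{eq:sample} for all $m$ obey
\begin{equation}\label{eq:prod}
N\le4ab+\max\{b,\ 2a+b/3\}.
\end{equation}
\item If the scheme is linear over $\mathbb C$, then $b\ge\varphi(a)$. Equivalently,
\begin{equation}\label{eq:lin}
a+b+\Big(1+\frac2{\sqrt N}\Big)ab\ \ge\ N .
\end{equation}
\item For every $f$ and $\epsilon>0$ there is a number $p_0(N,f,\epsilon)$ such that $b\ge\varphi(a)-\epsilon$ whenever the scheme is linear, with subpacketization $f$, over a field of characteristic greater than $p_0$.
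\item If one answer is uncoded, then $a+b+ab\ge N$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:total}
Every UDIQ scheme has $a+b\ge\sqrt N-7/12$. For linear schemes over $\mathbb C$, or in large characteristic in the sense of Definition~\ref{def:lin}, the infimum of $a+b$ lies in $[2\sqrt N-4,\ 2\sqrt N]$.
\end{corollary}

\begin{proof}
Put $s=a+b$ and assume $a\le b$. By \eqref{eq:prod}, $N\le s^2+\frac76s\le(s+\frac7{12})^2$. By \eqref{eq:lin}, $s+(1+2/\sqrt N)s^2/4\ge N$. The positive root gives $s\ge2N/(\sqrt N+2)\ge2\sqrt N-4$. In large characteristic, \eqref{eq:lin} holds in the limit by part~3. For the upper bound take $t=\lfloor\sqrt N\rfloor$ in \eqref{eq:MANpir}.
\end{proof}

\begin{remark}[Comparison with the converse in \cite{G}]
The first bound of Corollary~\ref{cor:total} implies the bound $a+b\ge N/(\sqrt N+1)$ derived from \cite[Theorem~8]{G}, and it needs no uniformity of the queries. We do not use the covering lemma behind that theorem. Its proof treats $(1-z)^{1/z}$ as $o(z)$, although this quantity tends to $1/e$ as $z\to0$.
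\end{remark}

\begin{remark}[Origin of the methods]
Part~1 combines random sampling of queries, as used by Katz and Trevisan \cite{KT}, with averaging over demands, as in \cite{WBW,YMA2}. Part~4 adapts the acyclic index coding argument of \cite{WTP}. Part~2 follows the method of bounding a rank by first rescaling and then comparing traces \cite{Forster,BDWY}. Dvir, Garg, Oliveira and Solymosi \cite{DGOS} extended that method to block matrices, using a capacity in the sense of Gurvits \cite{Gurvits}. Their rank bound requires the blocks to be well spread. We use a potential that is bounded below for every PIR scheme, so no such hypothesis is needed.
\end{remark}

\subsection{New constructions of two-server PIR schemes}
The inequality \eqref{eq:lin} differs from the curve in \eqref{eq:MANpir} only by the term $2ab/\sqrt N$. We now show that the coefficient of this term cannot be reduced.

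\begin{theorem}\label{thm:schemes}
There are linear UDIQ schemes with subpacketization $1$ and the following costs.
\begin{enumerate}
\item $(a,b)=\big(1,\frac{N-1}2\big)$ for every $N$, over every field.
\item $(a,b)=\big(1,\frac{N-\sqrt N}2\big)$ for $N=4^r$, over every field of characteristic other than $2$. This pair satisfies \eqref{eq:lin} with equality.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Index the files by $\mathbb Z_N$. Draw $x$ uniformly and put $y=x+d$. The first server sends $W_x$. The second sends $W_i+W_j$ for each unordered pair of distinct indices with $i+j=y$. If $d\ne x$, one of these sums is $W_x+W_d$. Each pair occurs for exactly one $y$, so $b=\binom N2/N$.

2) Index the files by $\mathbb F_2^{2r}$. Draw $x$ uniformly and put $y=x+d$. Expand $W_n=\sum_u(-1)^{u\cdot n}\widehat W_u$, and let $g(u)=(-1)^{u_1u_2+\dots+u_{2r-1}u_{2r}}$ be the standard bent function \cite{Rothaus}. Summing over one pair of coordinates at a time gives $\sum_ug(u)(-1)^{u\cdot y}=g(y)\sqrt N$. Hence
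\[
\mathcal D_y=\{u:\ (-1)^{u\cdot y}\ne g(u)g(y)\}
\]
has $(N-\sqrt N)/2$ elements. The first server sends $A_x(W)=\sum_ug(u)(-1)^{u\cdot x}\widehat W_u$. The second sends $\widehat W_u$ for $u\in\mathcal D_y$. Comparing the coefficients of each $\widehat W_u$ shows that
\[
W_d=g(y)A_x(W)+2\sum_{u\in\mathcal D_y}(-1)^{u\cdot d}\,\widehat W_u .
\]
Finally, $\varphi(1)=(N-\sqrt N)/2$. In both schemes $x,y,d$ are pairwise independent.
\end{proof}

For $N=2,3,4$ these costs are those of \cite[Theorem~9]{G}, up to the order of the servers. For general $N$, the scheme \eqref{eq:MANpir} with $a=1$ has $b=(N-1)/2$ and subpacketization $N$.

\begin{remark}[Subpacketization independent of $N$]
Use the first scheme in \eqref{eq:G}, with the servers exchanged. This gives load $(K-t)/(t+1)$ and subpacketization $\binom Kt$, at a memory where $(N-M)/(M+1)=(K-t)/(K+t)$. For $K/2\le t<K$ the load is below $3\bar R(M)$, and hence order optimal.
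\end{remark}

\begin{example}[$N=10^4$, $K=10$, $M=100$]
With demand privacy alone, load $10$ suffices. With cache privacy, \eqref{eq:G} at $t=0$, combined with \eqref{eq:MANpir}, gives a load of about $980$. Theorem~\ref{thm:ach} gives $\bar R(M)=99$. By Theorem~\ref{thm:main}, $R^\star(M)\ge24.75$ and $96.1\le\Rlin(M)\le99$.
\end{example}

\section{Coded Caching with Private Demands and Imperfectly Private Caches}\label{sec:leak}
Leakage is measured in \cite{G} as a fraction of $H(\M_k)$. That fraction can be made arbitrarily small by appending unused random bits to $\M_k$. We therefore count bits, and replace \eqref{eq:cp} by
\begin{equation}\label{eq:leak}
I(\M_{[K]};X\mid d_k,Z_k)\le L,\qquad k\in[K].
\end{equation}

\begin{theorem}\label{thm:leak}
If $K\ge2$ and a scheme with memory $M$ and load $R$ satisfies \eqref{eq:dec}, \eqref{eq:dp} and \eqref{eq:leak}, then $(M+1)(R+1)\ge N/4^{L+3}$.
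\end{theorem}

The proof is in Appendix~\ref{app:leak}. For example, a scheme that reaches the demand private point $(M,R)=(1,K)$ must leak at least $\frac12\log\frac N{2(K+1)}-3$ bits. We do not know whether this bound is close to tight for large $L$.

\section{Conclusion}\label{sec:concl}
We determined the optimal load with private demands and caches within a factor of $4$ for all parameters. For linear schemes in large characteristic, we determined it within a factor $1+O(N^{-1/2})$. The natural remaining statement is that $R^\star(M)=(1-o(1))\bar R(M)$ for arbitrary schemes as $N\to\infty$. We have neither proved nor disproved it, even for linear schemes over a fixed field, because the proof of \eqref{eq:lin} relies on positive definite forms. The least subpacketization needed for order-optimal load, and the exact effect of leakage, are also left open here.

\appendices
\section{Proof of Theorem~\ref{thm:main}: Memory-Load Tradeoff}\label{app:main}
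The upper bounds are Theorem~\ref{thm:ach}. For the lower bounds, take a scheme with memory $M$ and load $R$. We apply Theorem~\ref{thm:pir} to the UDIQ schemes of Lemma~\ref{lem:red} and average over $\Gamma$. The resulting inequalities are continuous in $(M,R)$, so they pass to achievable pairs.

1) Inequality \eqref{eq:sample} is linear in the costs, with positive coefficients. Averaging its exchanged form shows that \eqref{eq:sample} holds for $(a,b)=(R,M)$. By \eqref{eq:prod},
\[
N\le4MR+\max\{M,\ 2R+M/3\}\le4MR+\max\{M,4R\}.
\]
If $M\ge4R$, this gives $4R\ge(N-M)/M$. Otherwise it gives $4R\ge N/(M+1)$. In both cases $4R\ge\bar R(M)$.

2) If the caching scheme is linear, so are the PIR schemes, with the same field and subpacketization. When the characteristic exceeds $p_0(N,f,\epsilon)$, convexity and monotonicity give $R\ge\E\varphi(a_\Gamma)-\epsilon\ge\varphi(M)-\epsilon$. Hence $\Rlin(M)\ge\varphi(M)$. Next,
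\begin{equation}\label{eq:compare}
\frac{N-M}{M+1}\ge\Big(1-\frac1{\sqrt N}\Big)\bar R(M).
\end{equation}
To see this, use the first term of \eqref{eq:Rbar} when $M\le\sqrt N$ and the second otherwise. It follows that $\varphi(M)\ge\frac{\sqrt N-1}{\sqrt N+2}\bar R(M)\ge(1-3/\sqrt N)\bar R(M)$.

3) Each PIR scheme has an uncoded answer, so $b_\Gamma\ge(N-a_\Gamma)/(a_\Gamma+1)$. The right side is convex and decreasing in $a_\Gamma$. Average and apply \eqref{eq:compare}.

\section{Proof of Theorem~\ref{thm:pir}: Lower Bounds on UDIQ Schemes}\label{app:pir}
\subsection{Proof of Theorem~\ref{thm:pir}-1}
We allow dependent queries, for use in Appendix~\ref{app:leak}. Write $\Pr(x,y,d)$ for the law of a PIR scheme, and let $\rho(x,y)=\Pr(x,y)/(\Pr(x)\Pr(y))$.

\begin{lemma}\label{lem:sample}
For any two-server PIR scheme, any $\lambda\ge1$ and any integer $m\ge1$,
\[
a\ \ge\ \frac m\lambda\Pr\big(\rho(x,y)\le\lambda\big)-\frac1{\lambda^2N}\binom m2-\frac{m^2}{\lambda N}\,b .
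\]
\end{lemma}

\begin{proof}
Draw $x$ and $y_1,\dots,y_m$ from the query marginals, independently of each other and of $W$. Treat the indices $i\in[m]$ independently as follows. If $\rho(x,y_i)\le\lambda$, mark $i$ with probability $\rho(x,y_i)/\lambda$; otherwise leave it unmarked. If $i$ is marked, draw $D_i$ from the law of $d$ given $(x,y_i)$. Let $\mathcal S$ be the set of values drawn.

The probability of given values $x,y_i$ together with $D_i=n$ is $\lambda^{-1}\Pr(x,y_i,n)\mathbf 1\{\rho(x,y_i)\le\lambda\}$. By privacy, with $\mathbf y=(y_1,\dots,y_m)$,
\begin{equation}\label{eq:small}
\Pr(D_i=n\mid x)\le\frac1{\lambda N},\qquad\Pr(D_i=n\mid\mathbf y)\le\frac1{\lambda N}.
\end{equation}
The size of $\mathcal S$ is at least the number of marked indices minus the number of pairs $i<j$ with $D_i=D_j$. Different indices are independent given $x$, so
\begin{equation}\label{eq:size}
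\E|\mathcal S|\ge\frac m\lambda\Pr(\rho\le\lambda)-\frac1{\lambda^2N}\binom m2 .
\end{equation}

For fixed $\mathbf y$, let $\mathbf B=(B_{y_1}(W),\dots,B_{y_m}(W))$ and $c_n(\mathbf y)=I(W_n;\mathbf B\mid W_1,\dots,W_{n-1})$. Then $\sum_nc_n(\mathbf y)=H(\mathbf B)$, whose mean is at most $mbF$. Once all draws are fixed, $A_x(W)$ and $\mathbf B$ determine the files in $\mathcal S$. Thus
\[
H(A_x(W))\ge H\big((W_n)_{n\in\mathcal S}\mid\mathbf B\big)\ge\sum_{n\in\mathcal S}H(W_n\mid\mathbf B,W_1,\dots,W_{n-1})=\sum_{n\in\mathcal S}\big(F-c_n(\mathbf y)\big).
\]
By \eqref{eq:small}, $\Pr(n\in\mathcal S\mid\mathbf y)\le m/(\lambda N)$. Taking expectations gives $a\ge\E|\mathcal S|-m^2b/(\lambda N)$, and \eqref{eq:size} finishes the proof.
\end{proof}

For a UDIQ scheme $\rho=1$, and $\lambda=1$ gives \eqref{eq:sample}. The servers play symmetric roles, which gives the exchanged form.

To prove \eqref{eq:prod}, write \eqref{eq:sample} as $N(m-a)\le m^2b+\binom m2$. If $a\le3/4$, take $m=1$ to get $N\le b/(1-a)\le(1+4a)b$. If $a>3/4$, choose $m$ with $|m-2a|\le1/2$. Then $m\ge2$ and $m-a\ge m/2-1/4\ge3/4$. The identity $m^2=4a(m-a)+(m-2a)^2$ now gives
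\[
m^2\le\Big(4a+\frac13\Big)(m-a),\qquad m(m-1)\le4a(m-a).
\]
Hence $N\le4ab+b/3+2a$.

\subsection{Proof of Theorem~\ref{thm:pir}-2}
If $a=0$, every $B_y$ determines all files, since $d$ is independent of $y$. Then $b\ge N=\varphi(0)$. Assume $a>0$, and discard queries of probability zero. Expectations below are over $e=(x,y,d)$.

{\it Step 1: an upper bound for every scaling.} For each $x$ choose a positive definite matrix $S_x$ whose order is the number of rows of $A_x$. For each file $n$ choose a positive definite $f\times f$ matrix $T_n$. With $P_e$ as in \eqref{eq:lindec}, define the positive definite matrices
\[
J=\E\big[A_x^*S_x^{-1}A_x+E_d^*T_d^{-1}E_d\big],\qquad G_e=P_eS_xP_e^*+T_d ,
\]
and put
\begin{align*}
\tilde A_x&=S_x^{-1/2}A_xJ^{-1/2},& U_e&=G_e^{-1/2}P_eS_x^{1/2},\\
\tilde E_d&=T_d^{-1/2}E_dJ^{-1/2},& V_e&=G_e^{-1/2}T_d^{1/2}.
\end{align*}
By construction,
\begin{equation}\label{eq:norm}
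\E\big[\tilde A_x^*\tilde A_x+\tilde E_d^*\tilde E_d\big]=I_{Nf},\qquad U_eU_e^*+V_eV_e^*=I_f .
\end{equation}

Let $\Delta_e=V_e\tilde E_d-U_e\tilde A_x$. By \eqref{eq:lindec}, $\Delta_e=G_e^{-1/2}P'_eB_yJ^{-1/2}$. So $\E[\Delta_e^*\Delta_e\mid y]$ has rank at most $\operatorname{rank}B_y$. The block row $[V_e,\,-U_e]$ has orthonormal rows, so
\[
\Delta_e^*\Delta_e\preceq\tilde A_x^*\tilde A_x+\tilde E_d^*\tilde E_d .
\]
Each of $x$ and $d$ is independent of $y$. Hence $\E[\Delta_e^*\Delta_e\mid y]\preceq I_{Nf}$ by \eqref{eq:norm}, and the trace of this matrix is at most its rank. Averaging over $y$ gives
\begin{equation}\label{eq:upper}
\E\|V_e\tilde E_d-U_e\tilde A_x\|^2\le bf .
\end{equation}

{\it Step 2: a balanced scaling.} We claim that there are matrices $\tilde A_x,\tilde E_d,U_e,V_e$ which satisfy \eqref{eq:norm}, \eqref{eq:upper} and, for all $x$ and $d$,
\begin{equation}\label{eq:bal}
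\tilde A_x\tilde A_x^*=N\,\E[U_e^*U_e\mid x],\qquad\tilde E_d\tilde E_d^*=N\,\E[V_e^*V_e\mid d].
\end{equation}
Consider the following smooth function of the matrices $S_x$ and $T_n$:
\[
\Phi=\ln\det J+N\,\E\ln\det G_e .
\]
We have $J\succeq\frac1N\operatorname{diag}(T_1^{-1},\dots,T_N^{-1})$ and $G_e\succeq T_d$. In the resulting lower bound the terms $\ln\det T_n$ cancel, so $\Phi\ge-Nf\ln N$.

Let $\Xi$ be the sum of $\tr(S+S^{-1})$ as $S$ runs over all $S_x$ and $T_n$. For $\eta>0$, the function $\Phi+\eta\ln\Xi$ has compact sublevel sets and therefore a minimizer. At a minimizer, replace one $S_x$ by $S_x^{1/2}\exp(\tau H)S_x^{1/2}$, where $H$ is Hermitian with operator norm at most $1$. At $\tau=0$, the derivative of $\ln\Xi$ is $\tr(H(S_x-S_x^{-1}))/\Xi$, of absolute value at most $1$. The derivative of $\Phi$ is
\[
\Pr(x)\,\tr\Big(H\big(N\,\E[U_e^*U_e\mid x]-\tilde A_x\tilde A_x^*\big)\Big),
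\]
which must therefore have absolute value at most $\eta$. Varying $T_d$ in the same way gives the same bound for
\[
\frac1N\tr\Big(H\big(N\,\E[V_e^*V_e\mid d]-\tilde E_d\tilde E_d^*\big)\Big).
\]
So the errors in \eqref{eq:bal} tend to zero with $\eta$. By \eqref{eq:norm}, the finitely many matrices $\tilde A_x,\tilde E_d,U_e,V_e$ stay bounded. Any limit point as $\eta\to0$ satisfies \eqref{eq:norm}--\eqref{eq:bal}. This proves the claim, and only these relations are used from now on.

{\it Step 3: a lower bound for the balanced scaling.} If $H$ is a random Hermitian matrix of random order $h$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\E\tr(H^2)\ge(\E\tr H)^2/\E h .
\end{equation}
Let $\sigma=\E\|V_e\|^2/f\in[0,1]$. Taking traces in \eqref{eq:norm} and \eqref{eq:bal} gives $\E\|\tilde E_d\|^2=Nf\sigma$ and $\E\|\tilde A_x\|^2=Nf(1-\sigma)$. By \eqref{eq:bal} and \eqref{eq:cs},
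\begin{align*}
\E\|V_e\tilde E_d\|^2&=\frac1N\,\E\tr\big((\tilde E_d\tilde E_d^*)^2\big)\ge Nf\sigma^2,\\
\E\|U_e\tilde A_x\|^2&=\frac1N\,\E\tr\big((\tilde A_x\tilde A_x^*)^2\big)\ge\frac{Nf(1-\sigma)^2}a .
\end{align*}

It remains to bound the cross term. By \eqref{eq:norm} and \eqref{eq:cs},
\[
\E\|U_e^*V_e\|^2=\E\tr\big(V_eV_e^*-(V_eV_e^*)^2\big)\le f\sigma(1-\sigma).
\]
Put $\Omega=\E[\tilde E_d^*\tilde E_d]$, which has trace $Nf\sigma$. Since $x$ and $d$ are independent, \eqref{eq:norm} and \eqref{eq:cs} also give
\[
\E\|\tilde E_d\tilde A_x^*\|^2=\tr\big(\Omega(I_{Nf}-\Omega)\big)\le Nf\sigma(1-\sigma).
\]
By Cauchy--Schwarz, $|\E\tr(U_e^*V_e\tilde E_d\tilde A_x^*)|\le\sqrt Nf\sigma(1-\sigma)$. Expanding the square in \eqref{eq:upper}, we obtain
\[
b\ \ge\ N\sigma^2+\frac Na(1-\sigma)^2-2\sqrt N\,\sigma(1-\sigma).
\]
The minimum of this quadratic over all real $\sigma$ is
\[
\frac{N^2/a-N}{N+N/a+2\sqrt N}=\varphi(a).
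\]

\subsection{Proof of Theorem~\ref{thm:pir}-3}
The number of queries may grow with the field, so we first bound it. After deleting dependent rows, each answer has at most $Nf$ rows. Choose $\delta\in(0,1)$ so that $\delta'=(N+1)\delta$ satisfies $\varphi(z+\delta')-\delta'\ge\varphi(z)-\epsilon$ for all $z\in[0,N]$.

Draw $x_1,\dots,x_m$ and $y_1,\dots,y_m$ independently from the query marginals. Put $\pi_{ij}(n)=\Pr(d=n\mid x_i,y_j)$ and
\[
r_i(n)=\frac1m\sum_j\pi_{ij}(n)-\frac1N,\qquad r'_j(n)=\frac1m\sum_i\pi_{ij}(n)-\frac1N,\qquad\bar r(n)=\frac1m\sum_ir_i(n).
\]
By pairwise independence, $\pi_{ij}(n)$ has mean $1/N$ given $x_i$, and also given $y_j$. Apply Hoeffding's inequality and a union bound. For some $m$ depending only on $N$ and $\delta$, there is a draw in which all $|r_i(n)|$ and $|r'_j(n)|$ are at most $\delta^2/N$, and the sample averages of the costs are at most $a+\delta$ and $b+\delta$. Fix such a draw.

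We form a new scheme with two independent queries in $[0:m]$. Each equals $0$ with probability $\delta$ and is otherwise uniform on $[m]$. Query $0$ returns the whole library, and the other queries return the sampled answers. The demand given the queries $(i,j)$ has law $\pi_{ij}$, where, with $\kappa=(1-\delta)/\delta$,
\[
\pi_{i0}=\frac1N-\kappa r_i,\qquad\pi_{0j}=\frac1N-\kappa r'_j,\qquad\pi_{00}=\frac1N+\kappa^2\bar r .
\]
These vectors are nonnegative and sum to $1$. Substitution shows that the demand is exactly uniform given either query. The new scheme is thus linear and UDIQ, with costs at most $a+\delta'$ and $b+\delta'$.

The \emph{pattern} of this scheme consists of the row counts of its answers and the set of triples of positive probability. For fixed $N,f,m$ there are finitely many patterns. For each pattern, \eqref{eq:lindec} is a system of polynomial equations with integer coefficients in the entries of $A_x,B_y,P_e,P'_e$. If the system has no complex solution, the Nullstellensatz shows that its ideal over $\mathbb Z$ contains a positive integer. Let $p_0$ exceed one such integer for each of these patterns. Then any pattern solvable in characteristic greater than $p_0$ is solvable over $\mathbb C$.

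Keeping the same probabilities, we obtain a complex UDIQ scheme with the same costs. Part~2 gives $b+\delta'\ge\varphi(a+\delta')$, and so $b\ge\varphi(a)-\epsilon$.

\subsection{Proof of Theorem~\ref{thm:pir}-4}
By symmetry, assume that each $A_x$ is a set of library symbols, with $f$ symbols per file. For a symbol $\beta$ let
\[
p_\beta=\Pr(\beta\in A_x),\qquad p_{\beta,j}(y)=\Pr(\beta\in A_x\mid y,\ d=j).
\]
Pairwise independence gives $\sum_jp_{\beta,j}(y)=Np_\beta$ and $\E_y\,p_{\beta,j}(y)=p_\beta$.

Fix $y$. Independently for each $j\in[N]$, draw $x_j$ from the law of $x$ given $y$ and $d=j$. Order the files uniformly at random. Call a symbol of $W_n$ \emph{fresh} if it lies neither in $A_{x_n}$ nor in any $A_{x_j}$ with $j$ before $n$. Given $B_y(W)$ and all symbols that are not fresh, the files can be decoded in order, because the fresh symbols in $A_{x_n}$ belong to earlier files. Thus $fH(B_y(W))/F$ is at least the number of fresh symbols.

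Generate the order from independent uniform times in $[0,1]$. A symbol $\beta$ of $W_n$ is fresh with probability
\[
\big(1-p_{\beta,n}(y)\big)\int_0^1\prod_{j\ne n}\big(1-u\,p_{\beta,j}(y)\big)\,du\ \ge\ \frac{1-p_{\beta,n}(y)}{1+Np_\beta},
\]
since $1-up\ge(1-u)^p$ for $u,p\in[0,1]$. The mean of $p_\beta$ over the $Nf$ symbols is $a/N$. Averaging over $y$ and using convexity,
\[
bf\ge\sum_\beta\frac{1-p_\beta}{1+Np_\beta}\ge f\,\frac{N-a}{1+a}.
\]

\section{Proof of Theorem~\ref{thm:leak}}\label{app:leak}
Use the PIR schemes of Lemma~\ref{lem:red}, with $\rho$ computed given $\Gamma$. By \eqref{eq:red} and \eqref{eq:leak}, $\E\log\rho\le L$. Since $z\log(1/z)<1$ on $(0,1]$, the negative part of $\log\rho$ has mean at most $1$. Take $\lambda=4^{L+1}$. Markov's inequality for the positive part gives $\Pr(\rho\le\lambda)\ge1/2$.

Averaging Lemma~\ref{lem:sample} over $\Gamma$, we get for every $m\ge1$
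\[
M\ge\frac m{2\lambda}-\frac{m^2(R+1/2)}{\lambda N}.
\]
Choose $m=\lfloor4\lambda M\rfloor+1$, so that $M<m/(4\lambda)$. Then
\[
N\le4m\Big(R+\frac12\Big)\le16\lambda(M+1)(R+1)=4^{L+3}(M+1)(R+1).
\]

\end{document}
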